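\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\E{\mathcal{E}}
\newcommand\C{\mathcal{C}}
\newcommand\M{\mathcal{M}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\p{\partial}
\newcommand\la{\lambda}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[First integrals and zero curvature in 5D]{First integrals and the zero-curvature criterion\\ for dispersionless integrability in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and Makhmali characterized dispersionless integrability in 5D by the vanishing of a curvature of the subconformal structure on solutions. We give a short self-contained proof. It rests on one linear argument: a commuting pair that is not characteristic has a complete set of first integrals depending on finitely many derivatives, and is therefore trivial. We also make precise what it means for the curvature to vanish nontrivially.
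\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

By Penrose's theorem \cite{Pe}, self-duality of a conformal structure in 4D is the Frobenius condition for a pair of vector fields with a parameter. Ferapontov and Kruglikov \cite{FK} found, for several classes of dispersionless equations, that integrability is detected by the conformal structure which the symbol defines on solutions. Calderbank and Kruglikov \cite{CK} proved this for Lax integrability of general determined systems with quadratic characteristic variety in 3D and 4D. Kruglikov and Makhmali \cite{KM} obtained the counterpart in 5D, where the conformal structure lives on a contact distribution.

The only proof of the 5D theorem known to us is that of \cite{KM}. Its difficult step is quoted from \cite{CK}: every dispersionless Lax pair is characteristic. It then uses normal forms for the two types of compatible structure and a normalization of the pair away from solutions. Here we prove the whole theorem, the characteristic property included, from polynomial division and the Frobenius theorem.

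\subsection{The structure defined by the symbol}\label{S1.1}

Let $\E:F=0$ be a system of $N$ equations of order $k\ge1$ for $N$ functions $u$ on a 5-manifold $M$. Its symbol $\sigma_F$ is an $N\times N$ matrix of polynomials on $T^*M$, and a covector $\theta$ is \emph{characteristic} if $\det\sigma_F(\theta)=0$. We make the assumptions of \cite{KM} throughout.
\begin{itemize}
\item On $\E$, the characteristic covectors are the zeros of a field $Q$ of quadratic forms of rank 4 and signature $(2,2)$. Thus $\Delta=Q(T^*M)$ has rank 4 and carries the conformal structure $c_\E=[Q^{-1}]$.
\item On solutions, $\Delta$ is contact and $c_\E$ is \emph{compatible}: one of its two families of null planes, the \emph{$\alpha$-planes}, consists of Lagrangian planes. The other family consists of the \emph{$\beta$-planes}.
\end{itemize}

A \emph{congruence} is a field of 2-planes $\Pi=\langle X,Y\rangle\subset TM$ depending on a parameter $\la$ and on a finite jet of $u$. It is \emph{nondegenerate} if $X,Y,X_\la,Y_\la$ are independent, and \emph{characteristic} if all covectors in $\Ann\Pi$ are characteristic. A \emph{pair} is a lift
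\[
\hat\Pi=\langle\hat X,\hat Y\rangle,\qquad \hat X=X+m\,\p_\la,\quad \hat Y=Y+n\,\p_\la,
\]
of a congruence, and we apply the same adjectives to it. The parameter $\la$ may be changed in a jet-dependent way. The congruence of $\alpha$-planes has a canonical lift, the \emph{standard pair}. The obstruction to its Frobenius integrability is the \emph{curvature} $W$; see Section \ref{S2}.

\subsection{An example of trivial vanishing}\label{S1.2}

The theorem requires $W=0$ to be a nontrivial consequence of $\E$. This refers to values of $W$ on functions that are not solutions, and those values are not determined by $\E$. In coordinates $(x,y,p,q,r)$ put
\[
e_1=\p_x+p\p_r,\quad e_2=\p_y+q\p_r,\quad e_3=\p_p,\quad e_4=\p_q,\qquad G=(e_1e_3+e_2e_4)u.
\]
The standard pair of $G=0$ is $\langle e_1+\la e_2,\la e_3-e_4\rangle$. It commutes and does not involve $u$, so it is trivial. But the same equation is defined by $F=\exp(u_{pp})\,G$, whose symbol is proportional to $(e_1+Ge_3)e_3+e_2e_4$. This structure is compatible for every $u$, and formula \eqref{W} below gives
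\[
W=-(\la\p_p-\p_q)^2G,
\]
a nonzero differential corollary of the equation. So nontriviality must be demanded for every continuation away from solutions, as \cite{CK,KM} do for Lax pairs.

\subsection{Main results}\label{S1.3}

A \emph{subsystem} is a submanifold $\E'\supset\E$ of the jet space $J^k$. It is \emph{proper} if $\dim\E'>\dim\E$. The empty system $\E'=J^k$ is allowed. We write $\E'_\infty$ for the infinite prolongation and put $\hat\E'=\E'_\infty\times\RR(\la)$; \emph{on shell} means on $\hat\E$. An \emph{extension} to $\E'$ of an object given on shell is an object of the same kind, defined on $\hat\E'$ near some point of $\hat\E$, that agrees with it on shell.

\begin{definition}\label{D}
(a) A pair is a \emph{dispersionless Lax pair} (dLp) for $\E$ if it is integrable on shell and has no integrable extension to a proper subsystem.

(b) The zero-curvature condition \emph{holds nontrivially} if $W=0$ on shell and the $\alpha$-congruence has no extension of zero curvature to a proper subsystem.
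\end{definition}

Part (a) restates \cite[Definition 3.2]{KM}: the integrability condition of every pair that agrees with $\hat\Pi$ on shell follows from $\E$, and from no proper subsystem. The introduction of \cite{KM} tests only the empty subsystem, and our proofs are equally valid with that convention.

\begin{theorem}\label{T1}
Let $\hat\Pi$ be integrable on shell and not characteristic at $o\in\hat\E$. Then near $o$ it is the common kernel of the total differentials of four functions of $\la$ and a finite jet of $u$. Consequently, every dLp is characteristic.
\end{theorem}

The last assertion is \cite[Theorem 1]{CK}. From it we deduce the main theorem of \cite{KM}, together with the accompanying uniqueness statement.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{KM}}]\label{T2}
The system $\E$ has a nondegenerate dLp if and only if the zero-curvature condition holds nontrivially. Every such dLp coincides on shell with the standard pair.
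\end{theorem}

The extensions in Definition \ref{D}(b) may depend on $\la$ arbitrarily. One might prefer to admit only those that come from subconformal structures. This gives the same notion, so Theorem \ref{T2} holds in either reading.

\begin{theorem}\label{T3}
The $\alpha$-congruence has an extension of zero curvature to a proper subsystem if and only if $(\Delta,c_\E)$ extends to a proper subsystem as a compatible subconformal structure with $W=0$.
\end{theorem}

In \cite{CK} the characteristic property is obtained by modifying the pair off shell so as to lower the order of its nonlinear integrability condition. The idea of dividing symbols by $X$ and $Y$ is taken from there. We leave the pair unchanged and apply the division to its annihilator on shell. There the problem is linear, and the $\p_\la$-component needs no separate treatment. Filtering contact forms by order is standard in the theory of conservation laws \cite{Vi,BG}, and our operators $\nabla_i$ are analogous to those in Marvan's gauge complex \cite{Ma}.

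\smallskip

{\bf Structure of the paper.} Section \ref{S2} contains the two geometric facts we need, and Section \ref{S3} proves Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is not used in those proofs and is proved in the Appendix.

\smallskip

{\bf Conventions.} Everything is real and smooth, and as in \cite{KM} we work locally, away from singular points. In particular, pairs and congruences, including the one in Definition \ref{D}(b), are considered on open subsets of $\hat\E$. Vector fields on $M$ act on functions of jets as total derivatives $D_X$. Numbered references to \cite{KM} follow the arXiv text.

\section{Geometry of congruences in 5D}\label{S2}

The computations of this section apply on $M$ and, with total derivatives, on any prolonged subsystem.

\subsection{Curvature}\label{S2.1}

For any pair,
\begin{equation}\label{br}
[\hat X,\hat Y]=[X,Y]+mY_\la-nX_\la+(\hat Xn-\hat Ym)\,\p_\la .
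\end{equation}
A lift is \emph{normal} if $[X,Y]+mY_\la-nX_\la=aX+bY$ for some functions $a,b$. For a nondegenerate congruence this equation has at most one solution $(m,n,a,b)$. When it has one, $[\hat X,\hat Y]=a\hat X+b\hat Y+W\p_\la$, where
\begin{equation}\label{W}
W=\hat Xn-\hat Ym-am-bn .
\end{equation}
We say that a nondegenerate congruence has \emph{zero curvature} if it has a normal lift and $W=0$. An integrable lift is normal by \eqref{br}, so we have proved:

\begin{lemma}\label{L1}
A nondegenerate congruence has an integrable lift if and only if it has zero curvature. This lift is unique and is the normal one.
\end{lemma}

Normal lifts go back to Cartan \cite{Ca} and are used in this way in \cite{CK,KM,FrK}. The terms $am+bn$ are not displayed in \cite[Section 2.2]{KM}, but they are part of the Frobenius obstruction by which $W$ is defined there.

\subsection{The standard pair}\label{S2.2}

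Choose a frame of $\Delta$ in which $Q=e_1e_3+e_2e_4$ and the $\alpha$-planes are spanned by
\begin{equation}\label{al}
X=e_1+\la e_2,\qquad Y=\la e_3-e_4 .
\end{equation}
This congruence is nondegenerate. Compatibility means that $[X,Y]\in\Delta$, say $[X,Y]=\sum c^ie_i$, with $c^i$ quadratic in $\la$. So the normal lift exists:
\[
a=c^1,\qquad b=-c^4,\qquad m=-c^3-\la c^4,\qquad n=c^2-\la c^1 .
\]
This is the standard pair. Its curvature $W$ is a polynomial in $\la$.

\begin{lemma}\label{L2}
Let $\hat\Pi$ be integrable and characteristic, and let $\la\mapsto\Pi$ be an immersion. Then $\hat\Pi$ is locally the standard pair, and $W=0$.
\end{lemma}

\begin{proof}
The form $Q$ has rank 4, so its 3-dimensional isotropic subspace $\Ann\Pi$ contains its kernel $\Ann\Delta$. Hence $\Pi$ is a null plane in $\Delta$. It follows that $X_\la,Y_\la\in\Delta$, and then $[X,Y]\in\Delta$ by \eqref{br}. Thus $\Pi$ is Lagrangian.

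The bivectors of the $\alpha$-planes span one eigenspace of the Hodge star on $\Lambda^2\Delta$, and those of any arc of $\beta$-planes span the other. The symplectic form of $\Delta$ vanishes on the first eigenspace, so it cannot vanish on the second. Therefore $\Pi$ runs through an arc of $\alpha$-planes, and after a change of parameter it is \eqref{al}. By Lemma \ref{L1}, $\hat\Pi$ is standard and the polynomial $W$ vanishes on an interval, hence identically.
\end{proof}

\section{Proof of the main results}\label{S3}

\subsection{Contact forms and symbols}\label{S3.1}

We set up the notation for a subsystem $\E'$, although only $\E'=\E$ is needed before the Appendix. Choose the defining functions of $\E$ so that $\E'=\{F_1=\dots=F_l=0\}$. Let $\sigma$ be the $l\times N$ symbol of these equations, and call $\theta$ \emph{noncharacteristic for $\E'$} if $\sigma(\theta)$ has rank $l$. Such covectors exist at all points near $\E$. Put $S=\Sym(T_xM)$, and let $\M=\bigoplus_j\M_j$ be the graded quotient of $S^N$ by the submodule generated by the rows $\sigma_i$ of $\sigma$.

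\begin{lemma}\label{L3}
The rows $\sigma_i$ are independent over $S$. If $\theta$ is noncharacteristic and $X_1,X_2\in\Ker\theta$ are independent, then
\begin{itemize}
\item[(i)] multiplication by $X_1$ is injective on $\M$;
\item[(ii)] if $X_1s_2=X_2s_1$ in $\M$, then $s_1=X_1s$ and $s_2=X_2s$ for some $s\in\M$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S=R[T]$, where $R=\Sym(\Ker\theta)$ and $\theta(T)=1$. In a suitable basis $\epsilon_i$ of $\RR^N$ we have $\sigma_i=T^k\epsilon_i+(\text{terms of lower degree in }T)$. Hence the elements $T^j\sigma_i$, together with those $T^j\epsilon_i$ for which $j<k$ or $i>l$, form an $R$-basis of $S^N$. So the rows are independent and $\M$ is a free $R$-module. Claims (i) and (ii) hold in the polynomial ring $R$, and therefore in $\M$.
\end{proof}

By independence of the rows, the prolonged equations of each order can be solved for some of the derivatives of that order, and they impose nothing on lower jets. So $\E'_\infty$ is a tower of submersions of manifolds.

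Let $\C$ be the span on $\hat\E'$ of the contact forms $\vartheta^i_I=du^i_I-u^i_{Ib}\,dx^b$, and let $\C_j$ be the span of those of order $|I|\le j$. The relations among these forms are the differentials of the prolonged equations. Their leading parts are the monomial multiples of the $\sigma_i$, which are independent. Therefore
\[
\C_j/\C_{j-1}=\M_j,\qquad \C_{-1}=0.
\]
We denote by $\bar\gamma\in\M_j$ the class, or \emph{symbol}, of $\gamma\in\C_j$.

The Lie derivative along $\hat X=D_X+m\,\p_\la$ sends $\vartheta^i_I$ to $X^b\vartheta^i_{Ib}$. So it maps $\C_j$ to $\C_{j+1}$ and \emph{acts on symbols as multiplication by $X$}. Finally, the 1-forms split as $\langle dx,d\la\rangle\oplus\C$, and the total differential $D\phi$ is the first component of $d\phi$.

\subsection{First integrals}\label{S3.2}

\begin{proof}[Proof of Theorem \ref{T1}]
We work on $\hat\E$ near $o$, where $\Pi$ stays noncharacteristic. Put $x^6=\la$ and $D_6=\p_\la$. After renumbering $x^1,\dots,x^5$, the pair has generators
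\[
\hat X_i=D_i+\sum_{a=3}^6A_i^aD_a,\qquad i=1,2.
\]
They commute, since the pair is integrable. Lemma \ref{L3} applies to their projections $X_1,X_2\in\Pi$. Let $\eta$ be the column of the four forms $dx^a-A^a_1dx^1-A^a_2dx^2$. We shall correct $\eta$ by contact forms to obtain a Frobenius system.

\smallskip
\emph{Step 1: commuting operators.} The Lie derivatives $L_i$ along $\hat X_i$ commute and preserve the annihilator $\langle\eta\rangle\oplus\C$ of the pair. So $L_i\eta\equiv\Gamma_i\eta$ modulo $\C$ for some $4\times4$ matrices $\Gamma_i$. Put $\nabla_i=L_i-\Gamma_i$. The commutator $[\nabla_1,\nabla_2]$ is multiplication by a matrix, and it takes $\eta$ into $\C^4$. Hence it is zero.

\smallskip
\emph{Step 2: there is $\psi\in\eta+\C^4$ with $\nabla_1\psi=\nabla_2\psi=0$.} Start with $\psi=\eta$, and suppose that the columns $\gamma_i=\nabla_i\psi\in\C^4$ have order at most $j$. From $\nabla_1\gamma_2=\nabla_2\gamma_1$ we get $X_1\bar\gamma_2=X_2\bar\gamma_1$. By Lemma \ref{L3}, $\bar\gamma_i=X_is$ with $s\in\M_{j-1}^4$, and $s$ is smooth because multiplication by $X_1$ is an injective bundle map. Subtract from $\psi$ a column of contact forms with symbol $s$. The new $\gamma_i$ have order at most $j-1$, so after finitely many steps they vanish.

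\smallskip
\emph{Step 3: $\psi$ is a Frobenius system.} We compute modulo the algebraic ideal generated by $\psi$, which is preserved by $L_i$ and by contraction with $\hat X_i$. Since $\iota_{\hat X_i}d\psi=L_i\psi=\Gamma_i\psi\equiv0$, we have $d\psi\equiv\rho$ for a unique $\rho\in(\Lambda^2\C)^4$. Moreover $\nabla_1d\psi=d\Gamma_1\wedge\psi\equiv0$, so $\nabla_1\rho=0$.

Suppose $\rho\neq0$. Regard its entries as tensors, and take the least $j$ such that they all lie in $\C_j\otimes\C$. The image $\bar\rho$ of $\rho$ in $(\M_j\otimes\C)^4$ is nonzero. The image of $\nabla_1\rho$ in $(\M_{j+1}\otimes\C)^4$ is $(X_1\otimes1)\bar\rho$, which is nonzero by Lemma \ref{L3}(i). This contradiction shows that $d\psi\equiv0$.

\smallskip
The forms $\psi$ live on a finite prolongation, so the Frobenius theorem gives functions with $\langle d\phi^1,\dots,d\phi^4\rangle=\langle\psi\rangle$. Then $\langle D\phi\rangle=\langle\eta\rangle$, that is, $\hat\Pi=\Ker D\phi$.

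Now continue $\phi$ off shell in any way. Near $o$, $\Ker D\phi$ is a pair extending $\hat\Pi$. It is integrable for every function $u$, being tangent to the level surfaces of $\phi$ evaluated on $u$. So $\hat\Pi$ has an integrable extension to the empty system and is not a dLp.
\end{proof}

\subsection{The zero-curvature criterion}\label{S3.3}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\hat\Pi$ be a nondegenerate dLp. It is characteristic by Theorem \ref{T1}. By Lemma \ref{L2}, on shell it is standard and $W=0$. Suppose that its congruence had an extension of zero curvature to a proper subsystem. By Lemma \ref{L1}, the normal lift of this extension would be integrable and equal to $\hat\Pi$ on shell, which is impossible for a dLp.

Conversely, let the zero-curvature condition hold nontrivially. The standard pair is nondegenerate and integrable on shell. An integrable extension of it to a proper subsystem would be nondegenerate near $\hat\E$. By Lemma \ref{L1}, its congruence would be an extension of zero curvature of the $\alpha$-congruence. There is no such extension, so the standard pair is a dLp.
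\end{proof}

\section{Outlook}\label{S4}

The proof of Theorem \ref{T1} uses neither the quadric nor the dimension. It applies to any determined system in dimension $d\ge3$ and gives $d-1$ first integrals. The contact structure enters only in Section \ref{S2.2}, where it provides the normal lift and excludes the $\beta$-planes. That is the part to be replaced for distributions of rank 4 in higher dimensions.

\appendix
\section*{Appendix: Extensions by subconformal structures}
\renewcommand{\thesection}{A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We prove Theorem \ref{T3}. The ``if'' part is clear. For the other part, let $\Pi$ be an extension of zero curvature to a proper subsystem $\E'$, defined near $o\in\hat\E$. We first reduce its order to $k$, and then show that its planes rule a quadric.

Write $X=\p_1+A$ and $Y=\p_2+B$ with $A,B\in\langle\p_3,\p_4,\p_5\rangle$. Nondegeneracy means that $A_\la,B_\la$ are independent. For a function $f$ of order at most $j$, let $\bar f\in\M_j$ be the symbol of $df-Df$. It vanishes identically exactly when $f$ has, locally, order less than $j$. The characteristic quadric contains no hyperplane, so near $\E$ every nonzero vector acts injectively on $\M$, by Lemma \ref{L3}(i).

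\begin{lemma}\label{A1}
After moving $o$ slightly and possibly replacing $\E'$ by $J^k$, the extension $\Pi$ can be chosen to have order at most $k$.
\end{lemma}

\begin{proof}
Let $U\subset\hat\E'$ be the open set where $\Ann\Pi$ contains a covector that is noncharacteristic for $\E'$.

\smallskip
\emph{Case 1: points of $\hat\E$ arbitrarily close to $o$ lie outside $\overline U$.} Work near such a point. Take as $\la$ a component of $A$ with nonzero $\la$-derivative, and let $\tau$ be a fibre coordinate of $\E'_\infty\to\E'$. With the other jet coordinates fixed, the map
\[
(\xi,\la,\tau)\mapsto \xi-\xi(A)\,dx^1-\xi(B)\,dx^2\in\Ann\Pi,\qquad \xi\in\langle dx^3,dx^4,dx^5\rangle,
\]
takes values in a fixed proper algebraic subset of $T^*_xM$. So its Jacobian $\xi(A_\la)\xi(B_\tau)-\xi(A_\tau)\xi(B_\la)$ vanishes for all $\xi$. As $A_\la,B_\la$ are independent, $(A_\tau,B_\tau)$ is a multiple of $(A_\la,B_\la)$. The component equal to $\la$ shows that the multiple is zero. Hence $\Pi$ has order at most $k$.

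\smallskip
\emph{Case 2: a neighbourhood of $o$ in $\hat\E$ lies in $\overline U$.} Apply Steps 1 and 2 of Section \ref{S3.2} to the normal lift of $\Pi$ on $\hat\E'$. The division in Step 2 is possible on $U$. To keep $s$ smooth near $o$, split the filtration of $\C$, and define $s$ by applying a smooth left inverse of $X_1:\M_{j-1}\to\M_j$ to the order $j$ component of $\gamma_1$. We obtain a smooth $\psi$ with $\nabla_i\psi=0$ on $U$, hence on $\hat\E$. Restrict $\psi$ to $\hat\E$. Step 3 needs only the injectivity of $X_1$, so the standard pair has first integrals $\phi^1,\dots,\phi^4$ there.

We may assume $\p_\la\phi^4\neq0$ and use $t=\phi^4$ as the parameter. For fixed $t$, the map $f=(\phi^1,\phi^2,\phi^3)$ on $\E_\infty$ satisfies $\Ker Df=\Pi$. Choose the frame in \eqref{al} to have order at most $k$. Then
\[
D_{e_1}f+\la D_{e_2}f=0,\qquad \la D_{e_3}f-D_{e_4}f=0,
\]
where $\la$ now depends on $t$ and the jet, and $D_{e_2}f,D_{e_3}f\in\RR^3$ are independent. Suppose $f$ has order at most $j$, with $j\ge k$. Then $\la$ has order at most $j+1$, and taking symbols gives
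\[
(e_1+\la e_2)\bar f=-\bar\la\,D_{e_2}f,\qquad (\la e_3-e_4)\bar f=-\bar\la\,D_{e_3}f .
\]
By injectivity, $\bar f$ lies both in $\M_j\otimes D_{e_2}f$ and in $\M_j\otimes D_{e_3}f$. So $\bar f=0$.

Thus $f$ is a function on an open subset of $J^{k-1}\times\RR$. The congruence $\Ker Df$ is defined on $J^k$ near $\E$, is nondegenerate there, and is tangent to a foliation for every $u$ and $t$. It is the required extension.
\end{proof}

From now on $\Pi$ depends only on $\la$ and $w\in\E'$. Let $o$ lie over $(w_0,\la_0)$, and fix $\theta_0$ with $Q(\theta_0)\neq0$ at $w_0$. Keep $(w,\la,\theta)$ close to $(w_0,\la_0,\theta_0)$, so that $\theta|_\Pi\ne0$. By nondegeneracy, for fixed $w$ the lines $\PP\Pi$ are pairwise disjoint and sweep out a smooth surface $\Sigma_w\subset\PP^4$.

\begin{lemma}\label{A2}
Each hyperplane $\theta=0$ cuts $\Sigma_w$ in an arc of a smooth conic.
\end{lemma}

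\begin{proof}
The section is the immersed curve $\la\mapsto[Z]$, where $Z=\theta(X)Y-\theta(Y)X$. Integrability of the normal lift reads
\[
D_XB-D_YA+mB_\la-nA_\la=0,\qquad D_Xn-D_Ym+mn_\la-nm_\la=0 .
\]
By the first equation, $m$ and $n$ have order at most $k+1$. The symbols of the two equations, in degrees $k+1$ and $k+2$, are
\begin{equation}\label{sy}
X\bar B-Y\bar A+\bar mB_\la-\bar nA_\la=0,\qquad X\bar n=Y\bar m .
\end{equation}

Since $\sigma_F(\theta)$ is invertible, $F$ is a local diffeomorphism on the affine space $w+\theta^k\otimes\RR^N\subset J^k$. Define a path in this space by $F(w(\tau))=(1-\tau)F(w)$. It runs inside $\E'$ from $w$ to a point $w(1)\in\E$, with velocity $\theta^k\otimes v$, where $\sigma(\theta)v=0$.

The evaluation $s\mapsto s(\theta)v$ is therefore defined on $\M$, and it takes $\bar A,\bar B$ to the derivatives $A_\tau,B_\tau$ along the path. By the second equation in \eqref{sy}, it takes $(\bar m,\bar n)$ to $\mu\cdot(\theta(X),\theta(Y))$ for some $\mu$. The first equation becomes
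\[
\theta(X)(B_\tau+\mu B_\la)=\theta(Y)(A_\tau+\mu A_\la).
\]
This determines $\mu(\tau,\la)$ as a smooth function, which is small when $w$ is close to $w_0$. It also shows that $Z_\tau+\mu Z_\la$ lies in $\Pi\cap\Ker\theta=\langle Z\rangle$. So $[Z]$ is constant along the solutions of $d\la/d\tau=\mu$. Hence our curve lies in the section by $\theta=0$ of the null quadric of $c_\E$ at $w(1)$. That section is a smooth conic because $Q(\theta)\neq0$.
\end{proof}

It remains to prove a local form of a classical fact of projective geometry.

\begin{lemma}\label{A3}
The surface $\Sigma=\Sigma_w$ lies on a quadric in a $\PP^3$.
\end{lemma}

\begin{proof}
Take two points $p,q$ of the section by $\theta_0$. Consider the sections by nearby hyperplanes that contain the line $L=pq$. They are arcs of conics through $p$ and $q$, tangent there to $\Sigma$, and they cover a segment of every ruling except those through $p$ and $q$. So any linear space or quadric containing these arcs contains $\Sigma$.

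The plane of each conic is spanned by $L$ and its tangent at $p$. Hence $\Sigma$ lies in the $\PP^3$ spanned by $L$ and $T_p\Sigma$. The secant $L$ lies in neither tangent plane, so there are coordinates with
\[
T_p\Sigma=\{y_0=0\},\qquad T_q\Sigma=\{y_1=0\},\qquad L=\{y_2=y_3=0\}.
\]
A plane through $L$ is given by $(y_2,y_3)=s\,b$, with $b\in\RR^2$ fixed, and by tangency the conic in it is $y_0y_1=\kappa s^2$ for a constant $\kappa$. Near $p$, in the chart $y_1=1$, the surface is a graph $y_0=h(y_2,y_3)$. So $h(sb)=\kappa s^2$, and $\kappa=h_2(b)$, where $h_2$ is the quadratic Taylor term of $h$. Thus all the conics lie on the quadric $y_0y_1=h_2(y_2,y_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A quadric surface containing three pairwise disjoint real lines has signature $(2,2)$ and is determined by these lines. So the quadric of Lemma \ref{A3} depends smoothly on $w$. It defines a subconformal structure on $\E'$ that equals $(\Delta,c_\E)$ on $\E$, and its distribution is contact by continuity. The congruence $\Pi$ is an arc of its $\alpha$-congruence and has zero curvature. Thus, in the notation of \eqref{al}, the conditions $[X,Y]\in\Delta$ and $W=0$ hold for $\la$ in an interval. Both are polynomial in $\la$, so they hold for all $\la$.
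\end{proof}

\begin{thebibliography}{FrK}

\bibitem[BG]{BG} R.\,L. Bryant, P.\,A. Griffiths, \emph{Characteristic cohomology of differential systems I: general theory}, J. Amer. Math. Soc. {\bf 8} (1995), 507--596.

\bibitem[CK]{CK} D.\,M.\,J. Calderbank, B. Kruglikov, \emph{Integrability via geometry: dispersionless differential equations in three and four dimensions}, Comm. Math. Phys. {\bf 382} (2021), 1811--1841; arXiv:1612.02753.

\bibitem[Ca]{Ca} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1910), 109--192.

\bibitem[FK]{FK} E.\,V. Ferapontov, B. Kruglikov, \emph{Dispersionless integrable systems in 3D and Einstein--Weyl geometry}, J. Differential Geom. {\bf 97} (2014), 215--254.

\bibitem[FrK]{FrK} T. Frelik, W. Kry\'nski, \emph{Rigidity theorems for cone structures}, arXiv:2608.12907.

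\bibitem[KM]{KM} B. Kruglikov, O. Makhmali, \emph{Zero-curvature subconformal structures and dispersionless integrability in dimension five}, J. London Math. Soc. (2) {\bf 110} (2024), e70026; arXiv:2307.04279.

\bibitem[Ma]{Ma} M. Marvan, \emph{On the spectral parameter problem}, arXiv:0804.2031.

\bibitem[Pe]{Pe} R. Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation {\bf 7} (1976), 31--52.

\bibitem[Vi]{Vi} A.\,M. Vinogradov, \emph{The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws I, II}, J. Math. Anal. Appl. {\bf 100} (1984), 1--129.

\end{thebibliography}

\end{document}
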